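\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\Oc}{{\mathcal{O}}}
\begin{document}
\title{A Sylvester--Gallai theorem for conics in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A$ be a finite subset of the complex projective plane. A conic is ordinary if it contains exactly five points of $A$ and is the only conic through them. Although the Sylvester--Gallai theorem is false over $\CC$, we prove that its analogue for conics is true: if $A$ lies on no conic, then $A$ has an ordinary conic. This solves a problem of Czapli\'nski et al. We also show that there are $\Omega_c(|A|^4)$ ordinary conics if at most $c|A|$ points are collinear, where $c<1$, and that the minimum number of ordinary conics of a large set is exactly
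\[
\binom{|A|-3}{2}.
\]
The proofs rest on a new inequality which replaces Melchior's and needs no order on the field. It also gives the asymptotically sharp bound $(\frac14-o(1))n^2$ for the number of ordinary complex circles, and a complex Sylvester--Gallai theorem for graphs of polynomials of any degree $d\geq2$.
\end{abstract}
\maketitle

\section{Introduction}
We write $\PP^2$ for the complex projective plane and $\mu_k$ for the group of $k$-th roots of unity. A \emph{curve of degree $d$} is given by a nonzero ternary form of degree $d$, up to scalars, and may be reducible. Let $A\subseteq\PP^2$ be finite. A \emph{$k$-point line} is a line with exactly $k$ points of $A$, and for $k\ge2$ their number is $t_k(A)$. A curve of degree $d$ is \emph{ordinary} if it contains exactly $\binom{d+2}{2}-1$ points of $A$ and no other curve of degree $d$ contains these points. The family of ordinary curves of degree $d$ is denoted by $\Oc_d(A)$.

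For $d=1$ the next statement is the Sylvester--Gallai theorem. For $d=2$ it is due to J. Wiseman and P. Wilson.
\begin{thm}\label{real}
Let $d\in\{1,2\}$ and let $A\subseteq\RR^2$ be finite. If no curve of degree $d$ contains $A$, then $\Oc_d(A)\neq\emptyset$.
\end{thm}
\begin{proof}
See \cite{GT} and \cite{WW}.
\end{proof}

Much more is known for real points. B. Green and T. Tao \cite{GT} found the minimum number of ordinary lines of a large set. With their results, T. Boys, C. Valculescu and F. de Zeeuw \cite{BVZ} proved that $|\Oc_2(A)|=\Omega_c(|A|^4)$ if $A$ lies on no conic and has at most $c|A|$ collinear points, where $c<1$. The number of ordinary circles, studied by P. Elliott \cite{El}, was shown to be at least $\frac14n^2-O(n)$ in \cite{NZ}, \cite{LMNSSZ}, again through \cite{GT}. Curves of higher degree were treated by A. Cohen and F. de Zeeuw \cite{CZ} and by M. Huicochea \cite{Hu}, who found $\Omega_d(|A|^d)$ curves of degree $d$ determined by $A$ with at most $\frac{3d^2-3d+4}{2}$ points each.

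These arguments fix some points and then look for an ordinary line in an auxiliary real plane. Over $\CC$ such a line need not exist, as the nine inflection points of a smooth cubic show. Ordinary lines are known to exist under extra hypotheses, for example when the set spans $\CC^3$ \cite{Ke}, \cite{KL} or lies on suitable curves \cite{Co1}, \cite{Co2}. The authors of \cite{Cz} at first expected a complex counterexample for conics as well, and then posed the following problem.
\begin{prob}[{\cite[Problem 4.4]{Cz}}]
Does the case $d=2$ of Theorem \ref{real} hold in the complex projective plane?
\end{prob}
Our main result answers it, with no condition on the size or position of the set.
\begin{thm}\label{main}
Let $A\subseteq\PP^2$ be finite. If no conic contains $A$, then $\Oc_2(A)\neq\emptyset$.
\end{thm}
Finitely generated fields of characteristic zero embed in $\CC$, so the theorem holds over every field of characteristic zero. It fails over $\mathbb{F}_5$, see \cite{Cz}. Next we extend the theorem of \cite{BVZ} to $\CC$. For real sets this gives a proof that does not use \cite{GT}.
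\begin{thm}\label{quartic}
For each $0<c<1$ there is $c_1=c_1(c)>0$ such that the following holds. If a finite set $A\subseteq\PP^2$ lies on no conic and has at most $c|A|$ points on any line, then
\[
|\Oc_2(A)|\geq c_1|A|^4.
\]
\end{thm}
The exponent is optimal: if all points but one lie on a smooth conic and $|A|\ge7$, every ordinary conic contains the remaining point. Without the hypothesis on lines we can find the exact minimum.
\begin{thm}\label{minimum}
There is an absolute constant $c_2$ such that every finite set $A\subseteq\PP^2$ with $|A|>c_2$ that lies on no conic satisfies
\[
|\Oc_2(A)|\geq\binom{|A|-3}{2}.
\]
Equality holds if and only if $|A|-3$ points of $A$ are collinear.
\end{thm}

A \emph{M\"obius curve} is a curve in $\CC^2$ with equation
\begin{equation}\label{mob}
\alpha xy+\beta x+\gamma y+\delta=0,\qquad \alpha\delta\neq\beta\gamma.
\end{equation}
These are the complex circles. Indeed, the map $z\mapsto(z,\bar z)$ sends each circle or line of the Euclidean plane into a M\"obius curve, and it sends distinct points to points with no common coordinate. For finite $S\subseteq\CC^2$, let $\tau(S)$ be the number of M\"obius curves with exactly three points of $S$.
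\begin{thm}\label{circles}
There is an absolute constant $c_3$ such that the following holds. Let $S\subseteq\CC^2$ consist of $n$ points with distinct first coordinates and distinct second coordinates. Let $m$ be the largest number of them on a M\"obius curve.
\begin{enumerate}
\item[i)] $\tau(S)\geq\frac12n(n-m)-c_3n^{15/8}$.
\item[ii)] If $m<n$, then $\tau(S)\geq\frac14n^2-c_3n^{15/8}$.
\end{enumerate}
\end{thm}
Both $\frac12$ and $\frac14$ are best possible, see Remark \ref{sharp}. Our last theorem holds in every degree $d\geq2$. It is false for $d=1$.
\begin{thm}\label{poly}
Let $d\geq2$. Let $A\subseteq\CC^2$ consist of $n$ points with distinct first coordinates, not all on the graph of a polynomial of degree at most $d$. Then at least $\frac{1}{2d+2}\binom nd$ such graphs contain exactly $d+1$ points of $A$.
\end{thm}
For $n>d+2$, a set with $n-1$ points on one graph has only $\binom{n-1}{d}$ of them. Our method uses that the curves are rational. It does not decide whether Theorem \ref{main} extends to arbitrary complex curves of degree $d\geq3$.

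Here is an outline of the proofs.
\begin{enumerate}
\item[i)] We fix two points of $A$, one fewer than the reduction to lines requires. The smooth conics through them become M\"obius curves.
\item[ii)] If $\rho_{ij}$ are the slopes of the lines joining four points of a M\"obius curve, then $\rho_{12}\rho_{34}=\rho_{13}\rho_{24}=\rho_{14}\rho_{23}$. A homomorphism $\CC^*\to\RR$ turns this into a linear relation for a real function $f$ on pairs. The order of $\RR$ is applied to the values of $f$. In a different way, an order coming from a real linear functional is used in \cite{Co1}.
\item[iii)] The relation survives the substitution $f(a,b)\mapsto f(a,b)-w(a)-w(b)$. We choose $w$ so that a smoothed sign of $f$ sums to zero at each point. Squaring these sums gives an identity in which only the curves with exactly three points can contribute negatively.
\item[iv)] Hence few ordinary curves force $f$ to vanish on many pairs. For Theorem \ref{main} we take the homomorphism $\log|\cdot|$ and analyze the case of equality by Euclidean geometry. For the counting results we take one whose kernel consists of the roots of unity.
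\end{enumerate}

Section 2 collects the known results that we use and two lemmas on lines. Section 3 proves the inequality in a combinatorial setting. Section 4 connects that setting with conics, and Section 5 contains the proofs of the theorems above.

\section{Preliminaries}
The constants implied by $O(\cdot)$ are absolute. We use the following classical facts without comment.
\begin{rem}
Five distinct points lie on a conic, which is unique if and only if no four of them are collinear. Two conics with no common component share at most four points. A conic that contains three points of a line contains that line.
\end{rem}
We need three published theorems. The first is Langer's inequality.
\begin{thm}\label{langer}
If $A\subseteq\PP^2$ has $n$ points, at most $2n/3$ of them on any line, then $\sum_{k\geq2}k\,t_k(A)\geq n(n+3)/3$.
\end{thm}
\begin{proof}
See \cite[Prop. 11.3.1]{La}. An elementary proof can be found in \cite{KL}.
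\end{proof}
\begin{thm}\label{ST}
For $k\geq2$, the number of lines with at least $k$ points of an $n$-point subset of $\PP^2$ is $O(n^2/k^3+n/k)$.
\end{thm}
\begin{proof}
This is the complex Szemer\'edi--Trotter theorem, see \cite{To}, \cite{Za}.
\end{proof}
\begin{thm}\label{evertse}
Let $\lambda_1,\ldots,\lambda_k\in\CC^*$. The equation $\lambda_1\zeta_1+\cdots+\lambda_k\zeta_k=1$ has at most $(k+1)^{3(k+1)^2}$ solutions in roots of unity such that no nonempty subsum of the left side vanishes.
\end{thm}
\begin{proof}
See \cite{Ev}.
\end{proof}

\begin{lem}\label{lines}
Let $A\subseteq\PP^2$ have $n$ points.
\begin{enumerate}
\item[i)] If $A$ is not collinear and $t_2(A)=0$, then $t_3(A)\geq4n/3$ and $n\geq9$.
\item[ii)] If $A$ lies on no conic and $t_3(A)=0$, then $t_2(A)\geq n$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a line $L$ has $m>2n/3$ points of $A$. Each point of $A\setminus L$ is joined to $A\cap L$ by at least $m-(n-m-1)>n/3$ two-point lines. This cannot happen in i). In ii) we have $|A\setminus L|\geq3$, and so $t_2(A)>n$.

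If there is no such line, Theorem \ref{langer} and the identity $\sum_k k(k-1)t_k=n(n-1)$ give
\[
4t_2+3t_3\geq\sum_{k\geq2}k(4-k)t_k\geq4n.
\]
Both lower bounds follow. In i) we also get $4n\leq3t_3\leq\binom n2$, so $n\geq9$.
\end{proof}

For $a\in\CC^2$ we write $a=(x_a,y_a)$. A line in $\CC^2$ is \emph{oblique} if it is neither horizontal nor vertical. Two points $a,b$ are \emph{oblique} if $x_a\neq x_b$ and $y_a\neq y_b$, and in that case we set
\[
\rho(a,b):=\frac{y_a-y_b}{x_a-x_b}\in\CC^*.
\]
The \emph{rows} and \emph{columns} of a subset of $\CC^2$ are its nonempty intersections with horizontal and vertical lines, respectively. Let $\omega$ be a primitive cube root of unity.

\begin{lem}\label{unit}
Let $T\subseteq\CC^2$ be finite with $t_2(T)=0$. If $|\rho(a,b)|=1$ for all oblique $a,b\in T$, then $T$ is collinear.
\end{lem}
\begin{proof}
Assume that $T$ is not collinear. If all its pairs are oblique, then $x_a\mapsto y_a$ preserves Euclidean distances. It therefore extends to a map $x\mapsto\alpha x+\beta$ or $x\mapsto\alpha\bar x+\beta$ with $|\alpha|=1$. In the first case $T$ is collinear. In the second, a complex affine change of coordinates takes $T$ into $\RR^2$, which contradicts the Sylvester--Gallai theorem.

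So some row or column has more than one point, and hence at least three. By symmetry let it be a row $R$. Let $X$ and $X'$ be the sets of first coordinates of $R$ and of $T\setminus R$. By hypothesis, each $\xi\in X'$ is equidistant from the elements of $X\setminus\{\xi\}$. In particular, the only possible element of $X'\setminus X$ is the center of a circle through $X$.

For $a\in R$, the set $X'\setminus\{x_a\}$ cannot have exactly one element, because an oblique line joining $a$ to another point of $T$ contains a third. As $X'\neq\emptyset$, this gives $|X'|\geq2$. Thus $X'$ meets $X$, and the same observation gives $|X'|\geq3$. Hence $X\cap X'$ contains distinct elements $\xi_1,\xi_2$, and every other element of $X$ forms an equilateral triangle with them. If $|X|=4$, then $X$ is a rhombus that lies on no circle and whose other two vertices cannot belong to $X'$. This contradicts $|X'|\geq3$. So $X$ is an equilateral triangle, every first coordinate of $T$ is a vertex or the center of $X$, and the columns at $\xi_1,\xi_2$ have more than one point.

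Apply the same reasoning to these two columns. The second coordinates of each form an equilateral triangle whose vertices and center include all second coordinates of $T$. The two triangles must then be equal. After an affine change of each coordinate,
\[
\{1,\omega\}\times\mu_3\subseteq T\subseteq(\mu_3\cup\{0\})^2.
\]
The line $y=-\omega^2x-\omega$ passes through $(1,1)$, $(\omega,\omega^2)$, $(\omega^2,-2\omega)$ and $(0,-\omega)$. It has exactly two points of $T$, a contradiction.
\end{proof}

\section{Block systems}
In this section we prove the inequality behind all our results. A \emph{block system} is a finite set $S$ with the following data.
\begin{enumerate}
\item[$\bullet$] Two partitions of $S$, into \emph{rows} and into \emph{columns}, such that a row and a column share at most one element. Two elements are \emph{oblique} if they lie in different rows and in different columns.
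\item[$\bullet$] A family of subsets, the \emph{blocks}, each consisting of at least three pairwise oblique elements. Any three pairwise oblique elements lie in exactly one block.
\end{enumerate}
We denote by $\tau(S)$ the number of blocks of size three. The \emph{rectangle} of a column $C$ and a row $R$ is $(C\setminus R)\times(R\setminus C)$. It consists of oblique pairs. Each ordered oblique pair $(a,b)$ lies in exactly one rectangle, given by the column of $a$ and the row of $b$. With $k=|C\setminus R|$ and $l=|R\setminus C|$, set
\[
\theta(C,R):=\begin{cases}
1&\text{if }k=l=1,\\[2pt]
\dfrac{\min\{k,l\}-1}{\max\{k,l\}-1}&\text{if }k,l\geq2,\\[6pt]
0&\text{otherwise.}
\end{cases}
\]
A symmetric real function $f$ on the oblique pairs is \emph{admissible} if
\begin{align}
f(a_1,a_2)+f(a_3,a_4)&=f(a_1,a_3)+f(a_2,a_4),\label{A1}\\
f(a,b)+f(a',b')&=f(a,b')+f(a',b)\label{A2}
\end{align}
whenever $a_1,\ldots,a_4$ are distinct elements of one block, and whenever $(a,b)$ and $(a',b')$ lie in one rectangle. Two functions are \emph{equivalent} if they differ by $(a,b)\mapsto w(a)+w(b)$ for some $w:S\to\RR$. Equivalence preserves admissibility.

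Let $f$ be admissible, let $\psi:\RR\to\RR$ be odd and strictly increasing, and put $e:=\psi\circ f$. We call $e$ \emph{balanced} if $\sum_be(a,b)=0$ for every $a\in S$, where $b$ runs over the elements oblique to $a$. For a block $B$, write
\[
Q(B):=\sum_{\{a,b,c\}\subseteq B}\big(e(a,b)e(a,c)+e(a,b)e(b,c)+e(a,c)e(b,c)\big),
\]
the sum being over three-element subsets. For a column $C$ and a row $R$, let $a$ run over $C\setminus R$ and $b$ over $R\setminus C$, and write
\[
E:=\sum_{a,b}e(a,b)^2,\qquad X:=\sum_a\Big(\sum_be(a,b)\Big)^2,\qquad Y:=\sum_b\Big(\sum_ae(a,b)\Big)^2,
\]
and $D(C,R):=X+Y-E$.

\begin{lem}\label{identity}
With this notation, the following hold.
\begin{enumerate}
\item[i)] If $|B|\geq4$, then $Q(B)\geq0$. Equality implies $f(a_1,a_2)+f(a_3,a_4)=0$ for all distinct $a_1,\ldots,a_4\in B$.
\item[ii)] $D(C,R)\geq\theta(C,R)E$. Moreover $D(C,R)=X$ if $|C\setminus R|=1$, and $D(C,R)=Y$ if $|R\setminus C|=1$.
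\item[iii)] If $e$ is balanced, then
\begin{equation}\label{key}
\sum_{C,R}D(C,R)+2\sum_BQ(B)=0.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Note that $\psi(u)+\psi(v)=\psi(u)-\psi(-v)$ has the same sign as $u+v$.

We start with i). Four elements of $B$ split into two pairs in three ways. Let $\sigma_1,\sigma_2,\sigma_3$ be the sums of $e$ over the two pairs of each splitting. By (\ref{A1}), all three have the sign of $f(a_1,a_2)+f(a_3,a_4)$. The four triples in this quadruple contribute
\[
\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3\geq0
\]
to $Q(B)$, with equality only if that sign is zero. Summing over all quadruples in $B$ gives $(|B|-3)Q(B)$, which proves i).

For ii), let $k=|C\setminus R|$ and $l=|R\setminus C|$. If $kl=0$, all terms vanish. If $k=1$ then $Y=E$, and if $l=1$ then $X=E$, which settles these cases. Let $k,l\geq2$. By (\ref{A2}),
\[
\big(e(a,b)+e(a',b')\big)\big(e(a,b')+e(a',b)\big)\geq0.
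\]
Sum this over all two-element sets $\{a,a'\}\subseteq C\setminus R$ and $\{b,b'\}\subseteq R\setminus C$. The result is
\[
(k-1)(X-E)+(l-1)(Y-E)\geq0.
\]
Since $X,Y\geq0$, we get $(\max\{k,l\}-1)(X+Y)\geq(k+l-2)E$, which is the claim.

For iii), expand
\[
0=\sum_a\Big(\sum_be(a,b)\Big)^2=\sum_{a,b,c}e(a,b)e(a,c).
\]
The terms with $b=c$ add up to $\sum_{C,R}E$. The terms with $b\neq c$ in one row add up to $\sum_{C,R}(X-E)$, and those with $b\neq c$ in one column add up to $\sum_{C,R}(Y-E)$. In the remaining terms $a,b,c$ are pairwise oblique, and these add up to $2\sum_BQ(B)$.
\end{proof}

The next lemma is our substitute for Melchior's inequality.
\begin{lem}\label{count}
Every admissible function $f_0$ is equivalent to a function $f$ such that
\[
2\tau(S)\geq\sum_{C,R}\theta(C,R)\,\big|\{(a,b)\in(C\setminus R)\times(R\setminus C):\;f(a,b)\neq0\}\big|.
\]
In particular, if all rows and columns are singletons, then $f$ is nonzero on at most $\tau(S)$ unordered pairs.
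\end{lem}
\begin{proof}
The functions equivalent to $f_0$ form a finite dimensional affine space. For $j\geq1$ put $\Psi_j(u):=j^{-1}\log\cosh(ju)$, so that $|u|-1\leq\Psi_j(u)\leq|u|$. The sum of $\Psi_j(f(a,b))$ over all oblique pairs attains its minimum on this space at some $f_j$, and
\[
\sum|f_j(a,b)|\leq\sum|f_0(a,b)|+|S|^2.
\]
Differentiating with respect to each $w(a)$ shows that $e_j:=\tanh(jf_j)$ is balanced. On $[-1,1]^3$ we have $u_1u_2+u_1u_3+u_2u_3\geq-1$, since this function is affine in each variable and the inequality holds at the vertices. So $Q(B)\geq-1$ when $|B|=3$, and Lemma \ref{identity} gives
\[
2\tau(S)\geq\sum_{C,R}\theta(C,R)\sum_{a\in C\setminus R}\ \sum_{b\in R\setminus C}e_j(a,b)^2.
\]
A subsequence of $(f_j)$ converges to a function $f$ equivalent to $f_0$. Along it, $e_j(a,b)^2\to1$ whenever $f(a,b)\neq0$.
\end{proof}

\begin{lem}\label{equality}
If $\tau(S)=0$, every admissible function is equivalent to a function $f$ with the following properties.
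\begin{enumerate}
\item[i)] $f(a_1,a_2)+f(a_3,a_4)=0$ for any four distinct elements of a block.
\item[ii)] If $|C|,|R|\geq3$, then $f$ vanishes on the rectangle of $C$ and $R$.
\item[iii)] If $\{s\}$ is both a row and a column, then $f(s,\cdot)$ sums to zero over every other row and over every other column.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $f$ in the equivalence class with $\sum f(a,b)^2$ minimal, and take $\psi(u)=u$. Then $e=f$ is balanced. All terms of (\ref{key}) are nonnegative, so they all vanish. The three claims now follow from Lemma \ref{identity}.i and Lemma \ref{identity}.ii.
\end{proof}

Large blocks are handled by a direct count.
\begin{lem}\label{big}
Let $S$ be a block system with $n$ elements whose rows and columns are singletons. If a block $B$ has $m$ elements, where $n/2+1\leq m<n$, then $\tau(S)\geq(n^2-4)/4$.
\end{lem}
\begin{proof}
Fix $a\notin B$. There are $\binom m2$ blocks through $a$ and two elements of $B$. Any other $b\notin B$ lies in at most $m/2$ of them, since distinct blocks through $a$ and $b$ share nothing else. So at least $\binom m2-(n-m-1)m/2=m(2m-n)/2$ of them have size three. Summing over $a$ gives $\tau(S)\geq m(n-m)(2m-n)/2$. By concavity, $(n-m)(2m-n)\geq n-2$ in the given range, and the claim follows.
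\end{proof}

\section{From conics to block systems}
A M\"obius curve is the graph of a M\"obius transformation. Its points are pairwise oblique, and any three pairwise oblique points lie on exactly one M\"obius curve. Thus a finite set $S\subseteq\CC^2$, with its rows and columns, is a block system. Its blocks are its intersections with M\"obius curves that have at least three points, so our two meanings of $\tau(S)$ agree.

The curves (\ref{mob}) with $\alpha=0$ are the oblique lines. We get a second block system $S^*:=S\cup\{\infty\}$ by declaring $\{\infty\}$ to be a row and a column, and adding $\infty$ to every oblique line before forming the blocks.

\begin{lem}\label{slopes}
Let $\chi:\CC^*\to\RR$ be a homomorphism. Then $\chi\circ\rho$ is admissible on $S$. Extended by zero to the pairs containing $\infty$, it is admissible on $S^*$.
\end{lem}
\begin{proof}
For two points of the curve (\ref{mob}) we have
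\[
\rho(a,b)=\frac{\alpha\delta-\beta\gamma}{(\alpha x_a+\gamma)(\alpha x_b+\gamma)},
\]
which gives (\ref{A1}). If one of the four elements is $\infty$, both sides of (\ref{A1}) equal the value of $\chi$ at the slope of the line. If $C$ lies on $x=x_0$ and $R$ lies on $y=y_0$, then $\rho(a,b)=(y_a-y_0)/(x_0-x_b)$ on their rectangle, which gives (\ref{A2}). For a rectangle involving $\infty$, condition (\ref{A2}) is trivial.
\end{proof}

Let $A\subseteq\PP^2$ be finite and let $p,q\in A$ be distinct. Choose coordinates in which $pq$ is the line at infinity, the vertical lines pass through $p$, and the horizontal lines pass through $q$. Put
\[
S_{p,q}:=A\setminus pq\subseteq\CC^2.
\]
\begin{rem}\label{transfer}
The M\"obius curves with $\alpha\neq0$ are the affine parts of the smooth conics through $p$ and $q$, and these conics meet $pq$ only in $p$ and $q$. So a block of size three that does not come from an oblique line gives an ordinary conic. In particular, with $S=S_{p,q}$, the number of ordinary conics through $p$ and $q$ is at least
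\[
\max\{\tau(S)-t_3(S),\ \tau(S^*)-t_2(S)\}.
\]
\end{rem}

The quotient of $\CC^*$ by the group of all roots of unity is a rational vector space with the cardinality of $\RR$, so it is isomorphic to $\RR$. We fix a homomorphism $\chi_0:\CC^*\to\RR$ whose kernel is exactly the group of roots of unity. The next lemma limits the zeros of a function equivalent to $\chi_0\circ\rho$.

\begin{lem}\label{torsion}
Let $S\subseteq\CC^2$ have at most $n$ points, let $h\geq1$ and let $w:S\to\RR$. Let $P$ be a set of ordered oblique pairs $(s,u)$ of points of $S$, each with the following properties.
\begin{enumerate}
\item[i)] $\chi_0(\rho(s,u))=w(s)+w(u)$.
\item[ii)] The row of $s$, the column of $s$, and every M\"obius curve through $s$ and $u$ have at most $h$ points of $S$ each.
\end{enumerate}
Then $|P|=O(h^{1/4}n^{7/4})$.
\end{lem}
\begin{proof}
By H\"older's inequality there are at least $|P|^4/n^3$ tuples $(s_1,s_2,s_3,s_4,u)$ with $(s_i,u)\in P$ for all $i$. By ii), the $s_i$ fail to be pairwise oblique in only $O(hn^4)$ of them. It is therefore enough to fix pairwise oblique points $s_i=(x_i,y_i)$ and show that there are $O(h)$ choices for $u$.

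Fix one choice $u_0$. For any choice $u$, put $\rho_i:=\rho(s_i,u)$. By i), the value $\chi_0(\rho_i/\rho(s_i,u_0))$ does not depend on $i$. Hence $\rho_i=\nu\,\rho(s_i,u_0)\zeta_i$ for some $\nu\in\CC^*$ and some roots of unity $\zeta_i$. The $4\times4$ matrix with rows $(\rho_ix_i,\rho_i,y_i,1)$ annihilates the vector $(1,-x_u,-1,y_u)$. Expanding its determinant along the first two columns gives
\begin{equation}\label{six}
\sum_{i<j}\lambda_{ij}\zeta_i\zeta_j=0,\qquad \lambda_{ij}=\pm\rho(s_i,u_0)\rho(s_j,u_0)(x_i-x_j)(y_k-y_l),
\end{equation}
where $\{i,j,k,l\}=\{1,2,3,4\}$. The coefficients are nonzero and independent of $u$.

Split (\ref{six}) into minimal vanishing subsums. There are $O(1)$ possible splittings, and each subsum has at least two terms. By Theorem \ref{evertse}, the ratio of two monomials in one subsum takes $O(1)$ values. If a subsum contains $\zeta_i\zeta_j$ and $\zeta_i\zeta_k$, then $\zeta_j/\zeta_k$ takes $O(1)$ values. Otherwise the subsums are the three pairs of complementary monomials, and
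\[
\left(\frac{\zeta_2}{\zeta_3}\right)^2=\frac{\zeta_1\zeta_2}{\zeta_3\zeta_4}\cdot\frac{\zeta_2\zeta_4}{\zeta_1\zeta_3}
\]
takes $O(1)$ values. So $u$ satisfies one of $O(1)$ equations $\rho(s_j,u)=\lambda\rho(s_k,u)$ with $j\neq k$ and $\lambda\neq0$. Such an equation places $u$ on
\[
(y-y_j)(x-x_k)=\lambda(y-y_k)(x-x_j).
\]
This is a M\"obius curve through $s_j$, as here $\alpha\delta-\beta\gamma=\lambda(x_j-x_k)(y_j-y_k)\neq0$. By ii), it carries at most $h$ choices of $u$.
\end{proof}

\section{Proofs of the main results}
We begin with the existence theorem. The use of reducible conics in Step 1 and of a quadratic transformation in Step 2 follows \cite{Cz}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $A$ has $n$ points, lies on no conic and has no ordinary conic.

\smallskip
\emph{Step 1: $t_3(A)=0$.} Let $L$ be any three-point line. The set $A':=A\setminus L$ is not collinear. If a line $M$ had exactly two points of $A'$, then $L\cup M$ would be ordinary. So $t_2(A')=0$. It follows that two three-point lines never share a point of $A$, and that each two-point line shares a point of $A$ with each three-point line.

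By Lemma \ref{lines}.i, $|A'|\geq9$ and $A'$ has at least $4|A'|/3$ three-point lines. At most $|A'|/3$ of them pass through any given point of $A\cap L$. So at least $|A'|/3\geq3$ of them are three-point lines of $A$. These have disjoint intersections with $A$, so no two-point line shares a point of $A$ with all of them. Thus $t_2(A)=0$, and Lemma \ref{lines}.i gives $t_3(A)\geq4n/3$. But disjointness gives $t_3(A)\leq n/3$. Hence no three-point line exists.

\smallskip
Call two points of $A$ \emph{neighbors} if they span a two-point line. Call a line \emph{long} if it has at least four points of $A$. Let $p,q$ be neighbors and $S=S_{p,q}=A\setminus\{p,q\}$. Each row or column of $S$ is a singleton or has at least three points, and in the second case we call it long too. No oblique line has exactly three points of $S$, so $\tau(S)=0$ by Remark \ref{transfer}. By Lemma \ref{slopes}, there is a function
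\begin{equation}\label{f}
f(a,b)=\log|\rho(a,b)|-w(a)-w(b)
\end{equation}
with the properties in Lemma \ref{equality}.

\smallskip
\emph{Step 2: no three points are pairwise neighbors.} Suppose that $p,q,s$ are, and take $S$ and $f$ as above. Then $\{s\}$ is a row and a column of $S$. Translate so that $s=(0,0)$. For $a\in S\setminus\{s\}$ put
\[
a'=(\xi_a,\eta_a):=\left(\frac1{x_a},\frac{\exp(2w(s))}{y_a}\right),\qquad g(a):=f(s,a),
\]
and let $T$ be the set of the points $a'$. The map $a\mapsto a'$ preserves rows and columns, and M\"obius curves through $s$ correspond to oblique lines. Hence $t_2(T)=0$. For oblique $a,b$ we have $\rho(a',b')=\exp(2w(s))\rho(a,b)/(\rho(s,a)\rho(s,b))$, and so
\begin{equation}\label{inv}
\log|\rho(a',b')|=f(a,b)-g(a)-g(b).
\end{equation}

We claim that $g=0$. By Lemma \ref{equality}.iii, $g$ sums to zero over each row and column of $S\setminus\{s\}$. In particular it vanishes outside the set $Z$ of points whose row and column are both long. Let $z\in Z$, let $a\neq z$ be in its column and let $b\neq z$ be in its row. Lemma \ref{equality}.ii gives $f(a,b)=0$, so (\ref{inv}) becomes
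\[
\log|\eta_a-\eta_z|+g(a)=\log|\xi_b-\xi_z|-g(b).
\]
The common value depends on neither $a$ nor $b$; call it $\kappa(z)$. If $a\in Z$, then
\[
\kappa(z)+g(z)=\log|\eta_a-\eta_z|+g(a)+g(z)=\kappa(a)+g(a).
\]
So $\kappa+g$ is constant on each column of $Z$. In the same way, $\kappa-g$ is constant on each row of $Z$. Therefore
\[
2\sum_{z\in Z}g(z)^2=\sum_{z\in Z}g(z)\big(\kappa(z)+g(z)\big)-\sum_{z\in Z}g(z)\big(\kappa(z)-g(z)\big)=0,
\]
which proves the claim.

For oblique $a,b\in S\setminus\{s\}$, the block through $s,a,b$ has a fourth point $c$. Lemma \ref{equality}.i gives $f(a,b)=-g(c)=0$. By (\ref{inv}) and Lemma \ref{unit}, $T$ is collinear. Thus $S$ satisfies a nonzero equation $\alpha xy+\beta x+\gamma y=0$. Homogenized to degree two, this equation also holds at $p$ and $q$. So $A$ lies on a conic, a contradiction.

\smallskip
\emph{Step 3: a point with at least two neighbors lies on at most two long lines.} We first record the following fact.
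\begin{enumerate}
\item[$(\ast)$] Let $p,q$ be neighbors. Let $M_1,M_2$ be long lines through $p$, defined by linear forms $\ell_1,\ell_2$, and let $M$ be a long line through $q$. Then $|\ell_1/\ell_2|$ is constant on $(A\cap M)\setminus(M_1\cup M_2\cup\{q\})$.
\end{enumerate}
To see this, choose $a_i\in S_{p,q}$ on $M_i$ but not on $M$. For $b$ in the set above, Lemma \ref{equality}.ii gives $f(a_1,b)=f(a_2,b)=0$. Since $y_b$ is constant on $M$, it follows from (\ref{f}) that $|x_b-x_{a_1}|/|x_b-x_{a_2}|$ does not depend on $b$.

Now suppose that $p$ has distinct neighbors $q,s$ and lies on three long lines $M_1,M_2,M_3$. Let $\pi:\PP^2\setminus\{p\}\to\CC\cup\{\infty\}$ be the projection from $p$, normalized so that $M_i$ maps to $\omega^i$. Put $r_{ij}:=|(\pi-\omega^i)/(\pi-\omega^j)|$. The line $M=qs$ is long by Steps 1 and 2, and $\pi$ is injective on it.

Let $a\in(A\cap M)\setminus\{q,s\}$. Applying $(\ast)$ to $(p,q)$ and to $(p,s)$, we get
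\begin{equation}\label{ratios}
r_{ij}(q)=r_{ij}(a)=r_{ij}(s)\qquad\text{whenever }a\notin M_i\cup M_j.
\end{equation}
Suppose that $a$ is on no $M_i$. Then $\pi(q),\pi(a),\pi(s)$ lie on a circle of Apollonius for the pair $1,\omega$ and on one for the pair $1,\omega^2$. (Lines count as circles.) These two circles share three points, so they coincide. This is impossible, since reflection in the first sends $1$ to $\omega$ and reflection in the second sends $1$ to $\omega^2$.

Thus $a\in M_k$ for some $k$, and (\ref{ratios}) gives $r_{ij}(q)=r_{ij}(s)=1$ for $\{i,j,k\}=\{1,2,3\}$. There are at least two choices of $a$, with different values of $k$. So $\pi(q)$ and $\pi(s)$ lie on two perpendicular bisectors of the triangle $\mu_3$, that is,
\[
\{\pi(q),\pi(s)\}=\{0,\infty\}.
\]
This holds for any two neighbors of $p$, and $\pi$ is injective on the neighbors, so $q$ and $s$ are the only ones. It also holds for any three long lines through $p$, with the normalization belonging to them. That normalization is then of the form $\lambda\pi^{\pm1}$, so $\pi$ maps the three lines to a coset of $\mu_3$. Hence $M_1,M_2,M_3$ are the only long lines through $p$.

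Consequently $S_{p,q}$ consists of $s$ and three long columns. Take $a$ as above, so that $a$ lies in the row of $s$ and in one of these columns. Choose a point in each of the other two columns so that the three points lie in distinct rows. Their block contains neither $s$ nor a second point of any column. This contradicts $\tau(S_{p,q})=0$.

\smallskip
\emph{Step 4: conclusion.} By Lemma \ref{lines}.ii we have $t_2(A)\geq n$, so the graph of neighbors has a cycle. Let $p,q$ be consecutive on it, and let $S=S_{p,q}$. By Step 2, each point of $S$ lies in a long row or a long column. A second neighbor of $p$ lies in a long row, and a second neighbor of $q$ lies in a long column. By Step 3, $S$ is the union of one or two long rows and one or two long columns. Call these sets the \emph{parts}.

Each part has at least three points and meets at most two other parts. So it has a \emph{private} point, one that lies in no other part. A private point of a part is oblique to every point of $S$ outside that part. A block meets each part at most once.

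If there are two parts, then $A$ lies on a pair of lines. If there are three, a private point from each gives a block of size three. So there are four, the rows $R_1,R_2$ and the columns $C_1,C_2$. A point of $R_i\cap C_j$ would form a block of size three with private points of the other two parts. Hence the parts are disjoint.

All points of $R_1\cup R_2$ are now neighbors of $p$. By Step 2, the line joining a point of $R_1$ to a point of $R_2$ is long. Being oblique, it has exactly one point in each part. The same is true for $C_1$ and $C_2$. So projection from a point of $R_1$ maps $R_2$ injectively into each $C_j$. By symmetry all four parts have the same size, and these projections are bijections. Hence any line joining points of different parts is long. Every two-point line therefore passes through $p$ or $q$, and
\[
t_2(A)=1+|S|=n-1.
\]
This contradicts $t_2(A)\geq n$.
\end{proof}

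\begin{proof}[Proof of Theorem \ref{quartic}]
By Theorem \ref{main} we may assume that $n=|A|$ is large in terms of $c$. We choose, in this order, a small $\eta>0$, a large $K$ and a small $\varepsilon>0$, all depending only on $c$. There are three cases.

\smallskip
\emph{Case 1: a conic $\Gamma$ has more than $(1-\eta)n$ points of $A$.} If $\Gamma$ is smooth, consider all four-element subsets of $A\cap\Gamma$. Otherwise, provided $\eta\leq(1-c)/2$, it consists of two distinct lines with at least $(1-c)n/2$ points each. Then consider the subsets with two points on each line that avoid the node. In either case we have at least $\gamma n^4$ quadruples, where $\gamma>0$ depends on $c$ but not on $\eta$.

Fix $a\in A\setminus\Gamma$. Each quadruple lies on a unique conic through $a$. This conic has no component in common with $\Gamma$, so it is ordinary unless it contains another point $b\in A\setminus\Gamma$. Fix such a $b$. At most $2n^3$ quadruples meet the line $ab$. Any other quadruple whose conic contains $b$ is determined by three of its points, since these determine the conic together with $a$ and $b$. Hence $|\Oc_2(A)|\geq(\gamma-3\eta)n^4$, and we take $\eta\leq\gamma/6$.

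\smallskip
\emph{Case 2: $\min\{t_2(A),t_3(A)\}\geq\varepsilon n^2$.} A three-point line and a two-point line with no common point of $A$ form an ordinary conic. There are at least $\varepsilon n^2(\varepsilon n^2-3n)$ such pairs.

\smallskip
\emph{Case 3: neither of the above holds.} Call a line or a smooth conic \emph{rich} if it has more than $\varepsilon n$ points of $A$. Two rich curves share at most four points, so for large $n$ there are at most $2/\varepsilon$ of them. The set $A_0$ of points of $A$ on at most one rich curve thus has $n-O(\varepsilon^{-2})$ elements.

Choose distinct points $a_1,a_2,a_3\in A_0$ so that $a_2$ is on no rich curve through $a_1$, and $a_3$ is on no rich line through $a_1$ or $a_2$. Each condition excludes a subset of a conic, so there are at least $\eta^2n^3/2$ choices. Summing Theorem \ref{ST} over dyadic ranges shows that $O((K^{-1}+\varepsilon)n^2)$ pairs span a line that has more than $K$ points and is not rich. Also, at most $Kn^2$ ordered triples lie on a line with at most $K$ points. So, for $K$ large and $\varepsilon$ small, there are at least $\eta^2n^3/18$ \emph{good triangles}: noncollinear three-element subsets of $A$ that lie on no rich smooth conic and whose sides have at most $K$ points each.

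Divide the lines spanned by $A$ into two kinds, those with two points and those with more. Each good triangle has two sides of the same kind. So for one of the kinds there are at least $\eta^2n^3/36$ ordered good triangles $(p,q,s)$ with $pq$ and $ps$ of that kind. By the Cauchy--Schwarz inequality, there are at least $\eta^4n^4/1296$ tuples $(p,q,s,u)$ such that both $(p,q,s)$ and $(u,q,s)$ are among these ordered triangles. Discard the tuples in which the lines $ps$ and $qu$ share a point of $A$. For given $p,q,s$ this excludes at most $K^2$ points $u$. At least $\eta^4n^4/2000$ tuples remain. Let $N(p,q)$ be the number of them that begin with $p,q$.

Fix $p,q$ with $N(p,q)>0$, and let $S=S_{p,q}$. For each remaining tuple we have $s,u\in S$, and the column $C$ of $s$ is disjoint from the row $R$ of $u$. Since $ps$ and $qu$ are of the same kind, either $|C|=|R|=1$ or $2\leq|C|,|R|\leq K$. Hence $(s,u)$ lies in a rectangle with $\theta(C,R)\geq1/K$. The row and column of $s$ have at most $K$ points. A M\"obius curve through $s$ and $u$ is the line $su$ or comes from a smooth conic through $p,q,s$, so it has at most $\varepsilon n$ points.

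Apply Lemma \ref{count} to $\chi_0\circ\rho$, once on $S$ and once on $S^*$. Each time, Lemma \ref{torsion} with $h=\varepsilon n$ shows that the resulting function vanishes on $O(\varepsilon^{1/4}n^2)$ of our pairs $(s,u)$. Thus
\[
\min\{\tau(S),\tau(S^*)\}\geq\frac{N(p,q)}{2K}-O(\varepsilon^{1/4}n^2).
\]
The line $pq$ has at most $K$ points of $A$, so $\min\{t_2(S),t_3(S)\}\leq\varepsilon n^2+Kn$. By Remark \ref{transfer}, at least $N(p,q)/(2K)-O(\varepsilon^{1/4}n^2)$ ordinary conics pass through $p$ and $q$. An ordinary conic contains $20$ ordered pairs of distinct points of $A$, and therefore
\[
20\,|\Oc_2(A)|\geq\frac{\eta^4n^4}{4000K}-O(\varepsilon^{1/4}n^4).
\]
Taking $\varepsilon$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimum}]
Let $n=|A|$ be large. If no line has more than $0.99n$ points, Theorem \ref{quartic} gives strict inequality. So let $L$ be a line with $m=n-k>0.99n$ points of $A$. The set $A\setminus L$ is not collinear.

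Fix a noncollinear triple $T\subseteq A\setminus L$. Each pair in $A\cap L$ lies on a unique conic through $T$. This conic does not contain $L$, so it is ordinary unless it contains some $b\in A\setminus(L\cup T)$. Given $b$, all but at most one $u\in A\cap L$ determine a unique conic together with $T$ and $b$. Indeed, uniqueness fails only if $b$ and $u$ lie on a common side of $T$. Thus $b$ lies on at most $2m$ of our conics, and $T$ gives at least $\binom m2-2km\geq n^2/3$ ordinary conics.

If $k\geq4$, there are at least two choices of $T$, so $|\Oc_2(A)|\geq2n^2/3>\binom{n-3}{2}$. If $k=3$, all $\binom m2$ conics above are ordinary. There are no others, because an ordinary conic has at most two points on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circles}]
All rows and columns of $S$ are singletons. By Lemmas \ref{count} and \ref{slopes}, some function $f$ equivalent to $\chi_0\circ\rho$ vanishes on at least $\binom n2-\tau(S)$ pairs.

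Let $B_1,\ldots,B_k$ be the blocks with more than $h:=3\sqrt n$ points. Let $m_i$ be the number of points of $B_i$ that lie in no earlier $B_j$. Then $\sum m_i\leq n$ and $m_i\geq|B_i|-2(i-1)$. If $k>\sqrt n$, the first $\lfloor\sqrt n\rfloor+1$ of the $m_i$ would each exceed $\sqrt n$, which is impossible. So $k\leq\sqrt n$ and $\sum|B_i|\leq n+k^2\leq2n$. It follows that
\[
\sum_i|B_i|^2\leq\sum_i|B_i|(m_i+2k)\leq mn+4n^{3/2}.
\]
By Lemma \ref{torsion}, $f$ vanishes on $O(n^{15/8})$ of the pairs contained in no $B_i$. Therefore $\binom n2-\tau(S)\leq mn/2+O(n^{15/8})$, which is i). Part ii) follows from i) if $m<n/2+1$, and from Lemma \ref{big} otherwise.
\end{proof}

Two real configurations, both familiar from \cite{LMNSSZ}, show that the leading terms are optimal.
\begin{rem}\label{sharp}
Let $S=\{(z,\bar z):z\in Z\}$, where $Z\subseteq\CC$ has $n$ elements.
\begin{enumerate}
\item[i)] Take $Z=\{2\zeta+\zeta^{-1}:\zeta\in\mu_n\}$, which lies on an ellipse. For $\alpha\neq0$, equation (\ref{mob}) becomes a quartic in $\zeta$ whose roots have product $1$. So $m\leq4$, and each block of size three can be ordered so that $\zeta_1^2\zeta_2\zeta_3=1$. Hence $\tau(S)\leq n^2/2$.
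\item[ii)] Take $Z=\mu_k\cup2\mu_k$ with $n=2k\geq8$. A block of size three has two points on one polygon and one on the other. The reflection exchanging the first two preserves $Z$ and the block, so it fixes the third point. Given the third point, there are at most $k/2$ choices for the pair. Hence $\tau(S)\leq n^2/4$.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{poly}]
The hypothesis implies $n\geq d+2$. Suppose first that $d=2$. Make $A$ a block system whose rows and columns are singletons and whose blocks are cut out by the graphs of polynomials of degree at most $2$. The slope $\rho(a,b)\in\CC$ is defined for all pairs, and on $y=\alpha x^2+\beta x+\gamma$ it equals $\alpha(x_a+x_b)+\beta$. Let $\chi:\CC\to\RR$ be an injective additive map. Then $\chi\circ\rho$ is admissible. By Lemma \ref{count}, an equivalent function $f$ is nonzero on at most $\tau:=\tau(A)$ pairs.

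We claim that $\tau>n(n-2)/8$. Assume the opposite. In the graph of pairs with $f\neq0$, two vertices $a,b$ have degrees adding up to at most $4\tau/n\leq(n-2)/2$. So at least $(n-2)/2$ other points $u$ satisfy $f(a,u)=f(b,u)=0$. As $\chi$ is injective, $\rho(a,u)-\rho(b,u)$ is the same for all these $u$. This difference equals $\alpha(x_a-x_b)$, where $\alpha$ is the coefficient of $x^2$ in the polynomial interpolating $a,b,u$. Hence all these points lie in one block with $a$ and $b$, which has at least $n/2+1$ elements and is not all of $A$. Lemma \ref{big} gives $\tau\geq(n^2-4)/4$, a contradiction.

Now let $d\geq2$, and let $B\subseteq A$ have $d-2$ points. Let $P_B$ be the polynomial of degree less than $d-2$ that interpolates $B$, with $P_\emptyset=0$, and put $V_B(x):=\prod_{b\in B}(x-x_b)$. The polynomials of degree at most $d$ that interpolate $B$ are $P_B+V_BG$ with $\deg G\leq2$. Apply the claim to the image of $A\setminus B$ under
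\[
(x,y)\longmapsto\left(x,\frac{y-P_B(x)}{V_B(x)}\right).
\]
We find more than $(n-d+2)(n-d)/8$ graphs through $B$ with exactly $d+1$ points of $A$. Each such graph arises from $\binom{d+1}{3}$ sets $B$. So their total number is at least
\[
\frac{\binom{n}{d-2}(n-d+2)(n-d)}{8\binom{d+1}{3}}=\frac{3}{4(d+1)}\cdot\frac{n-d}{n-d+1}\binom nd\geq\frac1{2d+2}\binom nd.\qedhere
\]
\end{proof}

\end{document}
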